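\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}{\overline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\red}{\operatorname{red}}

\title[Rational fibers and transcendence degree]
{Rational fibers and transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$ and of finite
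transcendence degree over $\F_p$. We construct a smooth projective family over
$k$ all of whose closed fibers are rational, but whose geometric generic fiber
is not even retract rational. This answers a question of Bogomolov, B\"ohning
and von Bothmer: their theorem on birational isotriviality does not extend to
all algebraically closed fields. In positive characteristic it holds exactly
for the fields of infinite transcendence degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, and let $\mc X\to S$ be a flat
projective family of integral varieties over an integral $k$-variety $S$. The
family is called \emph{birationally isotrivial} if its geometric generic fiber
is birational to a variety defined over $k$. Bogomolov, B\"ohning and von
Bothmer \cite[Theorem 1.1]{BBB} proved the following statement under the
assumption that $k$ has infinite transcendence degree over its prime field:
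\begin{equation}\label{e.BBB}
\begin{array}{c}
\text{If all closed fibers of $\mc X\to S$ are birational to each other,}\\
\text{then the family is birationally isotrivial.}
\end{array}
\end{equation}
The assumption on $k$ provides a $k$-point of $S$ which is generic over a field
of definition of the family. In \cite[Question 4.2]{BBB} they asked whether
\eqref{e.BBB} holds over every algebraically closed field. Kraft and Russell
\cite[Section 2]{KR} had raised a similar question for isomorphisms of affine
varieties.

We show that the answer to the question of \cite{BBB} is negative, even for
smooth families of rational varieties.

\begin{thm}\label{thm.main}
Let $p$ be a prime, and let $d\geqslant 1$ be an integer. There exist a dense
open subscheme $S$ of an affine space over $\cl{\F}_p$ and a smooth projective
morphism $\mc X\to S$ with geometrically integral fibers, such that the
following holds for every geometric point $s$ of $S$.
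\begin{itemize}
\item[(a)] If the coordinates of $s$ generate a field of transcendence degree
less than $d$ over $\F_p$, then $\mc X_s$ is rational.
\item[(b)] If $s$ lies over the generic point of $S$, then $\mc X_s$ is not
retract rational. In particular, it is not stably rational.
\end{itemize}
\end{thm}

This determines the fields of positive characteristic over which \eqref{e.BBB}
is true.

\begin{cor}\label{cor.main}
Let $k$ be an algebraically closed field of characteristic $p>0$. The following
are equivalent.
\begin{itemize}
\item[(i)] The transcendence degree of $k$ over $\F_p$ is infinite.
\item[(ii)] Statement \eqref{e.BBB} holds for all families over $k$.
\item[(iii)] Every smooth projective family over an integral $k$-variety whose
closed fibers are rational has a retract rational geometric generic fiber.
\end{itemize}
\end{cor}

Question 4.2 of \cite{BBB} also asks specifically about $\cl{\Q}$. We settle
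the function field analogue $k=\cl{\F_p(t)}$, but we do not settle the case of
$\cl{\Q}$, or of any other field of characteristic zero; see
Remark~\ref{rem.char0}.

In characteristic zero, the rational and the stably rational fibers of a smooth
projective family lie over countable unions of closed subsets of the base, by
Kontsevich--Tschinkel \cite{KT} and Nicaise--Shinder \cite{NS}. Hassett,
Pirutka and Tschinkel \cite{HPT} showed that such a union can be dense without
containing the generic point. Over a countable field it is conceivable that a
union of this kind contains every closed point. For $k=\cl{\F}_p$ this
behavior is familiar from other settings: every element of $k^*$ is a root of
unity, and every elliptic curve over $k$ has extra endomorphisms. Over larger
fields the known results point the other way. For example, some closed fiber
has the same Picard number as the geometric generic fiber; see Andr\'e
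\cite{An} and Maulik--Poonen \cite{MP} in characteristic zero, and Ambrosi
\cite{Am} for fields of characteristic $p$ other than $\cl{\F}_p$.
Theorem~\ref{thm.main} shows that in characteristic $p$ there is no such result
for rationality, however large the finite transcendence degree of $k$ may be.

The proof has two independent parts. In Sections~\ref{sect.admissible}
and~\ref{sect.dependence} we find a system of quadratic forms over a rational
function field, depending on $d$ constants, which is isotropic if and only if
these constants are algebraically dependent over $\F_p$. Here we use the idea,
due to Pheidas \cite{Ph}, of describing all powers of Frobenius by a single
system of equations; see also \cite{ES}. All of our equations must be
projective. This allows us to exclude unwanted solutions by specializing
rational sections, as in Reichstein--Scavia \cite[Section 6]{RS} (a section
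contributed by Vistoli). In Section~\ref{sect.family} we attach to such a
system a family of smooth complete intersections, which are rational when the
system is isotropic. In Section~\ref{sect.generic} we prove that the generic
member is not retract rational. We argue by degeneration, following Voisin
\cite{Vo} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}, but we specialize
rational curves rather than zero-cycles, as in Koll\'ar's work on
$R$-equivalence \cite{Ko}. Resolution of singularities is not needed. The two
parts are combined in Section~\ref{sect.conclusion}.

\section{Notational conventions}\label{sect.notation}

We write $k_0$ for the algebraic closure of a prime field. We fix
$d\geqslant 1$ and set $R=k_0[c_1,\dots,c_d]$. The letter $K$ always denotes an
algebraically closed field containing $k_0$.
\begin{itemize}
\item We set $F_K=K(x,y)$, where $x$ and $y$ are variables, and
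$F_0=k_0(x,y)$.
\item A \emph{parameter} is a point $\gamma\in K^d$, for some $K$. If $f$ has
coefficients in $R$, then $f(\gamma)$ is the result of substituting $\gamma$
for $c=(c_1,\dots,c_d)$.
\item A \emph{system of quadratic forms} is a finite tuple of quadratic forms
in a common set of variables, viewed as a vector-valued function. It is
\emph{isotropic} over a field $E$ if it has a non-trivial zero over $E$, and
\emph{anisotropic} otherwise.
\item If $v$ is a valuation and $a$ is a vector, then $v(a)$ is the least
valuation of a coordinate of $a$.
\end{itemize}

Suppose that a system of homogeneous equations with coefficients in a valuation
ring has a non-trivial solution over the fraction field. Scaling and reducing
this solution, we obtain a non-trivial solution over the residue field. We will
refer to this step as \emph{specialization}.

A geometrically integral variety $X$ over a field $E$ is \emph{retract
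rational} if the identity of some dense open subscheme of $X$ factors through
an open subscheme of an affine space over $E$. Stably rational varieties are
retract rational; see \cite{Sa}. Retract rationality is preserved by field
extensions. We will also need the following rigidity property; cf.\
\cite[Section 5]{RS}.

\begin{lemma}\label{lem.rigidity}
If $X$ becomes retract rational over some field extension $E'/E$, then it
becomes retract rational over a finite extension of $E$.
\end{lemma}

\begin{proof}
The two open subschemes and the two morphisms in the definition are defined
over a finitely generated $E$-subalgebra $B\subset E'$. After inverting an
element of $B$, we may assume that the open subscheme of $X_B$ meets every
fiber over $\Spec(B)$. Now reduce modulo a maximal ideal of $B$.
\end{proof}

\section{Admissible sets of functions}\label{sect.admissible}

In this section and the next, $k_0=\cl{\F}_p$. Fix a prime $\ell\geqslant 5$
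different from $p$, and a primitive $\ell$th root of unity $\zeta\in k_0$. Let
$\mc Q$ be the set of powers $q>1$ of $p$ such that $q\equiv 1\pmod{\ell}$. It
consists of the positive powers of its least element $q_0$.

Let $\mc O$ be the localization of $R[x,y]$ at the set of polynomials whose
coefficients generate the unit ideal of $R$. The ring $\mc O$ contains
$F_0[c]$, and every parameter $\gamma\in K^d$ defines a homomorphism
$\mc O\to F_K$, $\sigma\mapsto\sigma(\gamma)$. For an $F_0[c]$-scheme $Y$, we
write $Y(\gamma)$ for the set of $F_K$-points of $Y$, where $F_K$ is an
$F_0[c]$-algebra via $\gamma$.

\begin{defin}\label{def.admissible}
A subset $\Sigma\subset\mc O^n$ is \emph{admissible} if there exist a
projective $F_0[c]$-scheme $Y$, an open subscheme $Y^\circ\subset Y$, and an
$n$-tuple $\varphi$ of regular functions on $Y^\circ$, such that for every
parameter $\gamma$ we have
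\[
Y(\gamma)=Y^\circ(\gamma)\qquad\text{and}\qquad
\varphi(Y(\gamma))=\{\sigma(\gamma)\mid\sigma\in\Sigma\}.
\]
\end{defin}

The one-element set $\{(c_1,\dots,c_d)\}$ is admissible, and so is a product of
admissible sets. Suppose that $\Sigma$ is admissible and that $\psi$ is a tuple
of quotients of polynomials over $F_0[c]$, whose denominators take values in
$\mc O^*$ on $\Sigma$. Then $\psi(\Sigma)$ is admissible, as one sees by
removing the zeros of the denominators from $Y^\circ$.

\begin{lemma}\label{lem.frobenius}
The sets $\{x^q\mid q\in\mc Q\}$ and $\{y^q\mid q\in\mc Q\}$ are admissible.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the first set. Let $Y\subset\P^2$ be the
curve
\[xU^\ell+(1-x)V^\ell=W^\ell.\]
None of $x$, $1-x$ and $x/(x-1)$ is an $\ell$th power in $F_K$. Thus every
$F_K$-point of $Y$ lies in the open subscheme $Y^\circ$ given by $UVW\neq 0$.
Given such a point, set $g=x(U/W)^\ell$, so that $1-g=(1-x)(V/W)^\ell$.

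We view $g$ as a rational function of $x$ over an algebraic closure of $K(y)$.
It is not constant, so $g=g_1^q$, where $q\geqslant 1$ is a power of $p$ and
$g_1\colon\P^1\to\P^1$ is separable. Let $n$ be the degree of $g_1$, and let
$T=g_1^{-1}\{0,1,\infty\}$. By the Riemann--Hurwitz formula,
$|T|\geqslant n+2$. At each point of $T$ other than $0,1,\infty$, the
ramification index of $g_1$ is divisible by $\ell$. Therefore
\[n+2\leqslant |T|\leqslant 3+\frac{3n-3}{\ell}.\]
Since $\ell>3$, we conclude that $n=1$ and $T=\{0,1,\infty\}$.

The orders of $g$ and $1-g$ at $x=0$ are congruent to $1$ and $0$ modulo
$\ell$, respectively. It follows that $g_1(0)=0$ and $q\equiv1\pmod\ell$.
Similarly $g_1(1)=1$, and hence $g=x^q$ with $q\in\mc Q\cup\{1\}$. Every such
$q$ arises, from the point $(x^{(q-1)/\ell}:(1-x)^{(q-1)/\ell}:1)$. We may thus
take $\varphi=g^{q_0}$.
\end{proof}

\begin{lemma}\label{lem.constants}
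\emph{(a)} The infinite set
$\mc A=\{a\in k_0\mid a^{q+1}=1\text{ for some }q\in\mc Q\}$ is admissible.

\smallskip
\emph{(b)} The following subset of $k_0[x]$ is admissible:
\[
\mc U=\mu_\ell\cup
\{\omega\,(x-\beta)^{(q-1)/\ell}\mid
\omega\in\mu_\ell,\ q\in\mc Q,\ \beta\in\F_q\}.
\]

\emph{(c)} Let $\Sigma$ be an admissible set whose elements have the form
$\sigma=(x^q,b,\dots)$, with $q\in\mc Q$ and $b\in R$ depending on $\sigma$.
Then $\{(\sigma,b^q)\mid\sigma\in\Sigma\}$ is admissible.
\end{lemma}

\begin{proof}
Let $(Y,Y^\circ,\varphi)$ define the set $\{x^q\mid q\in\mc Q\}$ in cases (a)
and (b), and the set $\Sigma$ in case (c). Let $\xi$ be the first component of
$\varphi$. In case (c) let $b$ denote the second component. Choose an elliptic
curve $E$ over $k_0$ and a finite morphism $\beta\colon E\to\P^1$. Since
$E(F_K)=E(K)$, the set of values of $\beta$ on $E(F_K)$ is exactly $\P^1(K)$.
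In the three cases we define $h$ to be, respectively,
\[
\frac{\beta\xi-1}{x-\beta},\qquad
\frac{\xi-\beta}{x-\beta},\qquad
\frac{(\xi-\beta)(x+1-b)}{(\xi+1-\beta)(x-b)}.
\]
Writing $\beta$ in homogeneous coordinates, we see that $h$ is a regular
function on an open subscheme $V\subset Y^\circ\times E$ which contains
$(Y\times E)(\gamma)$ for all $\gamma$. The subscheme of $V\times\A^1$ given by
$u^\ell=h$ is finite over $V$. Let $Y'$ be its closure in
$Y\times E\times\P^1$. A point of $Y'(\gamma)$ then consists of a point of
$Y(\gamma)\times E(K)$ and an $\ell$th root $u\in F_K$ of the value of $h$. At
such a point $\xi=x^q$ for some $q\in\mc Q$. It remains to determine when $h$
is an $\ell$th power in $F_K$.

\smallskip
(a) For $\beta=0$ and $\beta=\infty$ we have $h=-1/x$ and $h=-x^q$, which are
not $\ell$th powers. Otherwise $h=\beta(x-\beta^{-1/q})^q/(x-\beta)$. This is
an $\ell$th power if and only if $\beta^{q+1}=1$. Thus $Y'$, with the function
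$\beta$, defines $\mc A$.

\smallskip
(b) For $\beta=\infty$ we have $h=1$. Otherwise
$h=(x-\beta^{1/q})^q/(x-\beta)$. This is an $\ell$th power if and only if
$\beta\in\F_q$. Thus $Y'$, with the function $u$, defines $\mc U$.

\smallskip
(c) If $\beta=b^q$, then $h=((x-b)/(x+1-b))^{q-1}$ is an $\ell$th power. For
every other $\beta\in\P^1(K)$, the order of $h$ at $x=b$ is $-1$ or $-1-q$, and
neither is divisible by $\ell$. Thus $Y'$, with the functions
$(\varphi,\beta)$, defines the required set.
\end{proof}

The next lemma says that a single constant $\beta$ can store an arbitrarily
long list of $\ell$th roots of unity.

\begin{lemma}\label{lem.patterns}
Let $q_1\in\mc Q$, and let $\varepsilon\colon\F_{q_1}\to\F_p$ be any function.
There exist $u_1,\dots,u_{p-1}\in\mc U$ such that the polynomial
\begin{equation}\label{e.theta}
\theta=\sum_{j=1}^{p-1}\frac{u_j-1}{\zeta-1}\in k_0[x]
\end{equation}
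satisfies $\theta(\alpha)=\varepsilon(\alpha)$ for all $\alpha\in\F_{q_1}$.
\end{lemma}

\begin{proof}
The function $\varepsilon$ is a sum of $p-1$ functions with values in
$\{0,1\}$. It therefore suffices to show that every function
$\omega\colon\F_{q_1}\to\mu_\ell$ is the restriction of an element of $\mc U$.

Let $q$ be a power of $q_1$. For each $\alpha\in\F_{q_1}$, choose
$g_\alpha\in\F_q^*$ such that $g_\alpha^{(q-1)/\ell}=\omega(\alpha)$. Consider
the smooth affine curve over $\F_q$, with coordinates $\beta$ and $w_\alpha$,
given by
\[\alpha-\beta=g_\alpha w_\alpha^\ell\neq0\qquad(\alpha\in\F_{q_1}).\]
It is geometrically integral by Kummer theory, and its isomorphism class over
$k_0$ depends neither on $q$ nor on the $g_\alpha$. By Weil's bound it has an
$\F_q$-point when $q$ is large. For such a point,
$(\alpha-\beta)^{(q-1)/\ell}=\omega(\alpha)$ for all $\alpha$.
\end{proof}

\section{Algebraic dependence and isotropy}\label{sect.dependence}

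\begin{prop}\label{prop.dependence}
Let $k_0=\cl{\F}_p$. There exists a system $Q$ of quadratic forms with
coefficients in $R[x,y]$ such that, for every parameter $\gamma\in K^d$, the
following are equivalent:
\begin{itemize}
\item[(i)] $Q(\gamma)$ is isotropic over $K(x,y)$;
\item[(ii)] $\gamma_1,\dots,\gamma_d$ are algebraically dependent over $\F_p$.
\end{itemize}
\end{prop}

We need two lemmas. The first gives a projective equation which tests whether
the constant term of a Laurent polynomial vanishes. The second produces enough
polynomials in $c$ as such constant terms. Consider the additive subgroup
\[
N_K=\Big\{w_0^p-w_0+\sum_{i=1}^{p-1}x^iw_i^p\ \Big|\
w_0,\dots,w_{p-1}\in F_K\Big\}\subset F_K.
\]
It is modeled on the description of the $p$-torsion of the Brauer group by
differential forms \cite[Section 9.2]{GS}, which we will not need. The elements
$1,x,\dots,x^{p-1}$ are linearly independent over $F_K^p$. Hence
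$\phi\in F_K$ lies in $N_K$ if and only if the homogeneous equation
\begin{equation}\label{e.test}
W_0^p-W_0W^{p-1}+\sum_{i=1}^{p-1}x^iW_i^p=\phi\,W^p
\end{equation}
has a non-trivial solution over $F_K$.

\begin{lemma}\label{lem.test}
Let $q\in\mc Q$.

\smallskip
\emph{(a)} If $f=\sum_{|m|<q}f_mx^m\in K[x,x^{-1}]$ and $f_0=0$, then
$y^qf\in N_K$.

\smallskip
\emph{(b)} We have $y^q\notin N_K$.
\end{lemma}

\begin{proof}
Note that $g^p\equiv g\pmod{N_K}$ for all $g\in F_K$.

(a) We may assume that $f=\kappa x^m$, where $m=p^jm'$ with $p\nmid m'$ and
$p^j<q$. Then $y^qf$ is the $p^j$th power of
$y^{q/p^j}\kappa^{1/p^j}x^{m'}$. This element lies in $x^iF_K^p$ for some
$1\leqslant i\leqslant p-1$, and hence in $N_K$.

(b) Otherwise $y\in N_K$. Expand the corresponding identity in $K(y)(\!(x)\!)$
and compare the coefficients of $x^0$. We obtain $y=w^p-w$ for some
$w\in K(y)$. This is impossible, because $y$ has a simple pole at infinity.
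\end{proof}

\begin{lemma}\label{lem.encoding}
There exists an admissible set $\Sigma\subset\mc O$ with the following
properties.

\smallskip
\emph{(a)} For every $\sigma\in\Sigma$ there exist $a\in k_0^d$ and
$q'\in\mc Q$ such that $\sigma(a)=y^{q'}$.

\smallskip
\emph{(b)} For every non-zero $P_0\in\F_p[c]$, the set $\Sigma$ contains an
element
\[y^{q'}\sum_{|m|<q'}f_mx^m\qquad(q'\in\mc Q,\ f_m\in R)\]
such that $P_0$ divides $f_0$.
\end{lemma}

\begin{proof}
Let the following data vary independently:
\begin{itemize}
\item elements $\xi_1,\dots,\xi_{d+1},\chi_1,\chi_2,\chi_3$ of
$\{x^q\mid q\in\mc Q\}$;
\item an integer $q'\in\mc Q$ and a point $a\in\mc A^d$;
\item elements $u_1,\dots,u_{p-1}$ of $\mc U$.
\end{itemize}
Write $\xi_1=x^q$, and define $\theta$ by \eqref{e.theta}. For $b=c$ and for
$b=a$, set
\[
G_b=x\prod_{i=1}^d\frac{b_i^q-\xi_{i+1}}{b_i-\xi_i}.
\]
Finally, set
\[
D=\frac{1-\chi_2/\chi_3}{1-x/\chi_1},\qquad
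\sigma=y^{q'}\big(1-\theta D\,(G_c-G_a)\big).
\]
All denominators are units of $\mc O$. By Lemmas~\ref{lem.frobenius}
and~\ref{lem.constants}, the set $\Sigma$ of all these elements $\sigma$ is
admissible. Here Lemma~\ref{lem.constants}(c) supplies $c_i^q$ and $a_i^q$.
Substituting $a$ for $c$ turns $G_c$ into $G_a$, and this proves (a).

We prove (b) in three steps.

\medskip
{\bf Step 1.} Since $\mc A$ is infinite, there exists $a\in\mc A^d$ with
$P_0(a)\neq0$. Since $\F_p[a_1,\dots,a_d]$ is a field, $P_0$ has a multiple
$P\in\F_p[c]$ such that $P(a)=1$. Choose $q\in\mc Q$ larger than $\deg(P)$, and
write $P=\sum_e\rho_ec^e$, where $e$ runs over $\{0,\dots,q-1\}^d$. Take
$\xi_i=x^{q^i}$. Then
\[
G_c=\sum_ec^ex^{m(e)},\qquad\text{where}\quad
m(e)=1+\sum_{i=1}^d(q-1-e_i)q^i.
\]
The positive integers $m(e)$ are distinct, prime to $p$, and less than
$q^{d+1}$.

\medskip
{\bf Step 2.} Choose $q_1=p^n\in\mc Q$ with $q_1>q^{2(d+1)}$. We claim that a
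congruence
\[m(e)\equiv p^jm(e')\pmod{q_1-1},\qquad 0\leqslant j<n,\]
forces $j=0$ and $e=e'$. If $j\leqslant n/2$, then both sides lie between $1$
and $q_1-1$, so they are equal, and the claim follows. If $j>n/2$, multiply by
$p^{n-j}$. The same argument gives $p^{n-j}m(e)=m(e')$, which is impossible.

Define $\varepsilon\colon\F_{q_1}\to\F_p$ by $\varepsilon(0)=0$ and
\[
\varepsilon(\alpha)=
-\Tr_{\F_{q_1}/\F_p}\Big(\sum_{e'}\rho_{e'}\alpha^{-m(e')}\Big)
\qquad(\alpha\neq0).
\]
The sum $\sum_{\alpha\in\F_{q_1}^*}\alpha^m$ is $-1$ if $q_1-1$ divides $m$,
and is $0$ otherwise. By the claim,
$\sum_{\alpha\neq0}\varepsilon(\alpha)\alpha^{m(e)}=\rho_e$ for every $e$.
Choose $u_1,\dots,u_{p-1}$ as in Lemma~\ref{lem.patterns}. Then the polynomial
$H=\theta G_c\in R[x]$ satisfies
\[\sum_{\alpha\in\F_{q_1}^*}H(\alpha)=P.\]
In other words, the sum of the coefficients of the monomials $x^{j(q_1-1)}$ in
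$H$, taken over all $j\geqslant0$, is equal to $-P$.

\medskip
{\bf Step 3.} Choose $q_2\in\mc Q$ larger than the degree of $H$ in $x$. Take
$\chi_1=x^{q_1}$, $\chi_2=x^{q_2}$ and $\chi_3=x^{q_1q_2}$. Then
\[D=\sum_{j=0}^{q_2-1}x^{-j(q_1-1)}.\]
By Step 2, the constant term of the Laurent polynomial $\theta DG_c$ is $-P$.
Substituting $a$ for $c$, we see that the constant term of $\theta DG_a$ is
$-P(a)=-1$. Hence $1-\theta D(G_c-G_a)\in R[x,x^{-1}]$ has constant term $P$.
It remains to choose $q'$ larger than the absolute values of all exponents of
$x$ which occur in it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.dependence}]
Let $(Y,Y^\circ,\varphi)$ define the set $\Sigma$ of Lemma~\ref{lem.encoding}.
Equation \eqref{e.test}, with $\phi=\varphi$, defines a closed subscheme of
$Y^\circ\times\P^p$. Let $Z$ be its closure in $Y\times\P^p$. Since
$Y(\gamma)=Y^\circ(\gamma)$, we have
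\begin{equation}\label{e.Z}
Z(\gamma)\neq\emptyset\quad\Longleftrightarrow\quad
\sigma(\gamma)\in N_K\text{ for some }\sigma\in\Sigma.
\end{equation}
The scheme $Z$ is projective over $F_0[c]$, so in a suitable Veronese embedding
it is cut out by quadrics. Clearing denominators, we obtain a system $Q$ with
coefficients in $R[x,y]$ such that (i) holds if and only if
$Z(\gamma)\neq\emptyset$.

(ii) $\Longrightarrow$ (i). Let $P_0\in\F_p[c]$ be a non-zero polynomial
vanishing at $\gamma$, and let $\sigma$ be as in Lemma~\ref{lem.encoding}(b).
Then $\sigma(\gamma)\in N_K$ by Lemma~\ref{lem.test}(a). Now apply
\eqref{e.Z}.

(i) $\Longrightarrow$ (ii). Choose $\sigma\in\Sigma$ with
$\sigma(\gamma)\in N_K$, and let $a$ and $q'$ be as in
Lemma~\ref{lem.encoding}(a). Suppose that the $\gamma_i$ are algebraically
independent. The $k_0$-algebra homomorphism $k_0[\gamma]\to k_0$ sending
$\gamma$ to $a$ extends to a $k_0$-valued place of $K$, because $k_0$ is
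algebraically closed. The Gauss extension of this place is an $F_0$-valued
place of $F_K$. It fixes $x$ and $y$, and by the definition of $\mc O$ it sends
$\sigma(\gamma)$ to $\sigma(a)=y^{q'}$. Specializing a solution of
\eqref{e.test}, we obtain $y^{q'}\in N_{k_0}$. This contradicts
Lemma~\ref{lem.test}(b).
\end{proof}

\section{A family of complete intersections}\label{sect.family}

In this section and the next, the characteristic of $k_0$ is arbitrary. Our
goal is to prove the following.

\begin{prop}\label{prop.family}
Let $Q$ be a system of $r\geqslant1$ quadratic forms in $N\geqslant 1$
variables, with coefficients in $R[x,y]$. There exist an integer $m$, a dense
open subscheme $S\subset\A^d\times\A^m$ over $k_0$, and a smooth projective
morphism $\mc X\to S$ with geometrically integral fibers, such that the
following holds.
\begin{itemize}
\item[(a)] Let $s\in S(K)$, and let $\gamma\in K^d$ be its first component. If
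$Q(\gamma)$ is isotropic over $K(x,y)$, then $\mc X_s$ is rational.
\item[(b)] If $Q$ is anisotropic over $\cl{k_0(c)}(x,y)$, then the generic
fiber of $\mc X\to S$ does not become retract rational over any field extension
of $k_0(S)$.
\end{itemize}
\end{prop}

Here we construct the family and prove (a). Part (b) is proved in
Section~\ref{sect.generic}.

\subsection{An orthogonal sum}

Set $g=rN+2r+3$ and $n=r+g+2$. We denote the coordinates on $\A^n$ by
$b=(x,y,b_1,\dots,b_{r+g})$. Let $U_1,\dots,U_r$ be blocks of $N$ variables
each, and let $W=(w_1,w_1',\dots,w_g,w_g')$ be $2g$ further variables. Let
$\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $k_0^r$, with indices
read modulo $r$. We define a new system of $r$ quadratic forms by
\[
\Phi(b)=\sum_{i=1}^rb_i\,Q(U_i)+
\sum_{j=1}^gb_{r+j}\,\big(w_j^2+w_jw_j'+y(w_j')^2\big)\,\mathbf e_j.
\]
Its coefficients lie in $R[b]$; we suppress $c$ from the notation. Let $\P^M$
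be the projective space with coordinates $(U_1,\dots,U_r,W)$, and let
$\Pi\cong\P^{rN-1}$ be the linear subspace $W=0$.

Set $b^0=(0,0,1,\dots,1)\in\A^n(k_0)$. Consider the point of $\P^M$ at which
$w_1'=\dots=w_r'=1$ and all other coordinates vanish. It is a zero of
$\Phi(b^0)$, and there the matrix of derivatives with respect to
$w_1,\dots,w_r$ is the identity. Thus
\begin{equation}\label{e.smooth-zero}
\text{$\Phi(b^0)$ has a zero in $\P^M(k_0)$ at which its Jacobian has rank $r$.}
\end{equation}

The proof of the next lemma is Springer's argument \cite{Sp}, applied to a
system of forms.

\begin{lemma}\label{lem.springer}
Let $K=\cl{k_0(c)}$. If $Q$ is anisotropic over $F_K$, then $\Phi(b)$ is
anisotropic over $K(b)=F_K(b_1,\dots,b_{r+g})$.
\end{lemma}

\begin{proof}
Let $v$ be the lexicographic valuation of $K(b)$ with respect to
$b_1,\dots,b_{r+g}$. Its residue field is $F_K$, and the $v(b_i)$ form a basis
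of its value group $\Z^{r+g}$. If $\Theta$ is an anisotropic system over $F_K$
and $a$ is a non-zero vector over $K(b)$, then $v(\Theta(a))=2v(a)$. This
applies to $Q$. It also applies to the form $w^2+ww'+y(w')^2$, which is
anisotropic over $F_K$ because $y$ has a simple pole at infinity.

Evaluate $\Phi(b)$ at a non-zero vector. Each non-zero block contributes a
non-zero summand, and the valuations of these summands are distinct modulo
$2\Z^{r+g}$. Hence the sum is not zero.
\end{proof}

\subsection{An auxiliary hypersurface}

Let $A$ be an abelian variety of dimension $n+1$ over $k_0$, and let
$\tau_0,\dots,\tau_n$ be local parameters at its origin. The extension
$k_0(A)/k_0(\tau_0,\dots,\tau_n)$ is finite and separable; let $\tau'$ be a
primitive element. The functions
\[\tau_1/\tau_0,\ \dots,\ \tau_n/\tau_0,\ \tau_0,\ \tau'\]
map $A$ birationally onto a hypersurface $C\subset\A^{n+2}$. Let $f(z)=0$ be
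the equation of $C$, and let $\pi\colon\A^{n+2}\to\A^n$ be the projection onto
the first $n$ coordinates.

\begin{lemma}\label{lem.hypersurface}
Let $K=\cl{k_0(c)}$, let $L=K(A)$, and let $\eta\in C(L)$ be the generic point
of $C_K$.

\smallskip
\emph{(a)} If a morphism $\P^1_L\to\P^{n+2}_L$ sends $0$ to $\eta$, and its
image lies in the closure of $C_L$, then it is constant.

\smallskip
\emph{(b)} If $Q$ is anisotropic over $F_K$, then $\Phi(\pi(\eta))$ is
anisotropic over $L$.
\end{lemma}

\begin{proof}
(a) The point $\eta$ lies in an open subscheme of $C$ which is isomorphic to an
open subscheme of $A$, and every rational map $\P^1_L\dashrightarrow A_L$ is
constant.

(b) Consider the valuation of $L$ given by the order of vanishing at the origin
of $A_K$. The coordinates $\tau_i/\tau_0$ of $\pi(\eta)$ are units, and their
residues are algebraically independent generators of the residue field over
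$K$. A non-trivial zero of $\Phi(\pi(\eta))$ would therefore specialize to a
non-trivial zero of $\Phi(b)$ over $K(b)$. This contradicts
Lemma~\ref{lem.springer}.
\end{proof}

\subsection{Construction of the family}

Let $\delta$ be the degree of $\Phi$ in $b$, let $t$ be a new variable, and set
\begin{equation}\label{e.Psi}
\Psi(t,z)=(f(z)+t)^\delta\;
\Phi\left(\frac{f(z)\,\pi(z)+t\,b^0}{f(z)+t}\right).
\end{equation}
This is a system of $r$ quadratic forms with coefficients in $R[t,z]$.
Homogenizing with respect to $z$, we view it as an $r$-tuple of forms of
bidegree $(e,2)$ on $\P^{n+2}\times\P^M$, for some $e\geqslant1$. Let
$\mc H$ be the affine space of all $r$-tuples of forms of bidegree $(e,2)$
which vanish on $\P^{n+2}\times\Pi$. Over $\A^d\times\A^1\times\mc H$, with
coordinates $(c,t,H)$, we consider the family
\[\{\Psi+H=0\}\subset\P^{n+2}\times\P^M.\]
Let $S$ be the locus of points $(c,t,H)$ satisfying the following conditions.
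\begin{itemize}
\item[(S1)] The Jacobian of $\Psi+H$ has rank $r$ at every zero of $\Psi+H$.
\item[(S2)] The $r\times2g$ matrix $\partial(\Psi+H)/\partial W$ has rank $r$
at every point of $\P^{n+2}\times\Pi$.
\end{itemize}
This locus is open, by properness. Let $\mc X\to S$ be the restriction of the
family to $S$.

\begin{lemma}\label{lem.smooth}
The scheme $S$ is not empty, and $\mc X\to S$ is smooth and projective with
geometrically integral fibers.
\end{lemma}

\begin{proof}
Fix values of $c$ and $t$ in $k_0$. At a given point of $\P^{n+2}\times\Pi$,
the matrix $\partial H/\partial W$ takes all possible values as $H$ varies.
Hence (S2) fails at this point for a set of $H$ of codimension $2g-r+1$. By our
choice of $g$,
\[2g-r+1>(n+2)+(rN-1)=\dim(\P^{n+2}\times\Pi).\]
Thus a general $H$ satisfies (S2), and so also satisfies (S1) along
$\P^{n+2}\times\Pi$.

At a point outside $\P^{n+2}\times\Pi$, some coordinate of $W$ is non-zero.
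Multiplying it by forms of bidegree $(e,1)$, we see that the $1$-jet of $H$ at
this point is arbitrary. Set $n'=n+2+M$. Then (S1) fails at this point for a
set of $H$ of codimension $r+(n'-r+1)>n'$. Hence a general $H$ satisfies (S1)
everywhere, and $S\neq\emptyset$.

Smoothness follows from (S1). The geometric fibers are positive-dimensional
complete intersections of ample divisors in $\P^{n+2}\times\P^M$. They are
therefore connected, and being smooth they are integral.
\end{proof}

\subsection{Rational fibers}

We use the classical projection of an intersection of quadrics from a linear
subspace; see \cite{CTSS} for the case of two quadrics.

\begin{proof}[Proof of Proposition~\ref{prop.family}\emph{(a)}]
Write $s=(\gamma,t,H)$, let $E=K(z)$, and let $X_E\subset\P^M_E$ be the generic
fiber of $\mc X_s\to\P^{n+2}$. Let $x',y'\in E$ be the first two coordinates of
the argument of $\Phi$ in \eqref{e.Psi}. There is an $E$-valued place of
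$E(x,y)$, trivial on $E$, which sends $(x,y)$ to $(x',y')$. By specialization,
the system obtained from $Q(\gamma)$ by substituting $(x',y')$ for $(x,y)$ has
a non-trivial zero $a\in E^N$. It follows that $X_E$ contains the linear space
\[
\Lambda=\{U_1=\lambda_1a,\ \dots,\ U_r=\lambda_ra,\ W=0\}\cong\P^{r-1}_E.
\]
Complete $\lambda=(\lambda_1,\dots,\lambda_r)$ to a system of linear
coordinates $(\lambda,u)$ on $\P^M_E$, so that $\Lambda$ is given by $u=0$. The
equations of $X_E$ take the form
\[B(u)\lambda+\Theta(u)=0,\]
where $B(u)$ is an $r\times r$ matrix of linear forms and $\Theta$ is a system
of quadratic forms. By (S2), for every non-zero $\lambda$ over $\cl E$, the
linear map $u\mapsto B(u)\lambda$ is surjective.

We claim that $\det B(u)$ is not identically zero. Assume the contrary. Over
$\cl E$, choose $u_0$ such that the rank of $B(u_0)$ is maximal, and a non-zero
$\lambda\in\ker B(u_0)$. Choose $u_1$ such that $B(u_1)\lambda$ is not in the
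image of $B(u_0)$. For $\kappa\neq0$, the image of $B(u_0+\kappa u_1)$ contains
$B(u_1)\lambda$. Applying $B(u_0+\kappa u_1)$ also to a complement of
$\ker B(u_0)$, we see that for general $\kappa$ its rank exceeds that of
$B(u_0)$. This contradiction proves the claim.

The open subscheme $\det B(u)\neq0$ of $X_E$ is the graph of
$\lambda=-B(u)^{-1}\Theta(u)$. It is thus isomorphic to a dense open subscheme
of $\P^{M-r}_E$. Since $\mc X_s$ is integral, its function field is purely
transcendental over $E$, and hence over $K$.
\end{proof}

\section{The generic fiber}\label{sect.generic}

\begin{proof}[Proof of Proposition~\ref{prop.family}\emph{(b)}]
Let $K$, $L$ and $\eta$ be as in Lemma~\ref{lem.hypersurface}. The field $K$ is
countable and $K[\![t]\!]$ is not. We may therefore choose a point $H$ of
$\mc H$ whose coordinates lie in $t^{\delta+1}K[\![t]\!]$ and are algebraically
independent over $K(t)$. Then $(c,t,H)$ is a $K(\!(t)\!)$-point of $S$ lying
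over the generic point.

Assume that (b) fails. By Lemma~\ref{lem.rigidity}, the fiber of $\mc X$ over
$(c,t,H)$ becomes retract rational over a finite extension of $K(\!(t)\!)$.
Since $K$ is algebraically closed, this extension has the form $K(\!(t')\!)$.
Set $E=L(\!(t')\!)$, and let $v$ be the valuation of $E$, normalized by
$v(t)=1$. Let
\[X=\{\Psi+H=0\}\subset\P^{n+2}_E\times\P^M_E.\]
This is a smooth, projective, retract rational $E$-variety. For a non-zero
vector $a\in E^{n+3}$, let $\red(a)\in\P^{n+2}(L)$ be the reduction of the
corresponding point. Let $\Omega\subset X(E)$ be the set of points whose first
component reduces to $\eta$. It is open and closed in the $v$-adic topology. We
will reach a contradiction in three steps.

\medskip
{\bf Step 1.} \emph{There is a morphism $\nu\colon\P^1_E\to X$ such that
$\nu(0)\in\Omega$ and $\nu(\infty)\notin\Omega$.}

Let $z\in C(L)$. By \eqref{e.Psi}, the fiber of $X$ over $z$ is given by
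\[\Phi(b^0)+t^{-\delta}H(z)=0.\]
The coefficients of $t^{-\delta}H(z)$ have positive valuation. By
\eqref{e.smooth-zero} and Hensel's lemma, this fiber has an $E$-point. Taking
first $z=\eta$ and then $z\in C(K)$, we see that $\Omega$ and its complement
are both non-empty. As $X$ is smooth and integral, both sets are Zariski dense,
by the implicit function theorem.

Let $X^\circ\subset X$ be a dense open subscheme which is a retract of an open
subscheme of an affine space. Choose a point of $X^\circ(E)$ in $\Omega$ and
another outside $\Omega$. Join their images in the affine space by a line, and
apply the retraction. This gives a rational map $\P^1_E\dashrightarrow X$,
which extends to a morphism. After a change of coordinate on $\P^1_E$, we
obtain $\nu$.

\medskip
{\bf Step 2.} Let $\tau$ be the coordinate on $\P^1_E$. For a real number
$\rho$, let $v_\rho$ be the valuation of $E(\tau)$ defined on polynomials by
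\[v_\rho\Big(\sum\alpha_j\tau^j\Big)=\min_j\,\big(v(\alpha_j)+j\rho\big).\]
If $\rho$ is irrational, the residue field of $v_\rho$ is $L$. Let $z(\tau)$ be
the first component of $\nu$, viewed as an $E(\tau)$-point of $\P^{n+2}$. It
lies in $\A^{n+2}$, since $z(0)$ does. We claim that \emph{there is an
irrational $\rho$ such that $z(\tau)$ reduces to $\eta$ at $v_\rho$, and
$v_\rho(f(z(\tau)))<1$.}

Write $z(\tau)$ in homogeneous coordinates as
$a(\tau)=\sum_{j=0}^Ja_j\tau^j$, where $a_j\in E^{n+3}$ and $a_0,a_J\neq0$. By
Step 1, $\red(a_0)=\eta$ and $\red(a_J)\neq\eta$. For $\rho$ outside a finite
set of rational numbers, the minimum of $v(a_j)+j\rho$ is attained at a unique
index $j(\rho)$. This index is locally constant in $\rho$, and the reduction of
$z(\tau)$ at $v_\rho$ is $\red(a_{j(\rho)})$. We have $j(\rho)=0$ for
$\rho\gg0$, and $j(\rho)=J$ for $\rho\ll0$. Hence there is a rational number
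$\rho_0$ such that the reduction equals $\eta$ for $\rho$ slightly larger than
$\rho_0$, and differs from $\eta$ for $\rho$ slightly smaller.

Adjoining a root of $t'$ to $E$ does not change the residue field $L$. After
doing so, and rescaling $\tau$ and $a(\tau)$, we may assume that $\rho_0=0$ and
$\min_jv(a_j)=0$. Let $\cl a(\tau)\in L[\tau]^{n+3}$ be the reduction of
$a(\tau)$. Its lowest non-zero coefficient represents $\eta$, and its highest
non-zero coefficient represents a different point. Thus $\cl a$ defines a
non-constant morphism $\P^1_L\to\P^{n+2}_L$ which sends $0$ to $\eta$. The
image meets $\A^{n+2}$, and by Lemma~\ref{lem.hypersurface}(a) it is not
contained in the closure of $C$. It follows that $v_0(f(z(\tau)))=0$. The
function $\rho\mapsto v_\rho(f(z(\tau)))$ is continuous. Therefore every
sufficiently small irrational $\rho>0$ has the claimed properties.

\medskip
{\bf Step 3.} Fix $\rho$ as in Step 2, and write $z=z(\tau)$ and
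$\epsilon=t/f(z)$. Then $v_\rho(\epsilon)>0$ and $v_\rho(f(z)+t)<1$. By
\eqref{e.Psi}, the second component of $\nu$ is a non-trivial zero over
$E(\tau)$ of the system
\[
\Phi\left(\frac{\pi(z)+\epsilon\,b^0}{1+\epsilon}\right)
+\frac{H(z)}{(f(z)+t)^\delta}.
\]
The coordinates of $z$ are $v_\rho$-integral, so the coefficients of $H(z)$
have valuation at least $\delta+1$. Hence the second summand reduces to zero.
The first summand reduces to $\Phi(\pi(\eta))$. By specialization,
$\Phi(\pi(\eta))$ is isotropic over the residue field $L$ of $v_\rho$. This
contradicts Lemma~\ref{lem.hypersurface}(b).
\end{proof}

\section{Birational isotriviality}\label{sect.conclusion}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $Q$ be the system given by Proposition~\ref{prop.dependence}, and let
$\mc X\to S$ be the family attached to it by Proposition~\ref{prop.family}.

If $s$ is as in (a), then its first $d$ coordinates $\gamma_1,\dots,\gamma_d$
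are algebraically dependent over $\F_p$. Hence $Q(\gamma)$ is isotropic, and
$\mc X_s$ is rational by Proposition~\ref{prop.family}(a).

The elements $c_1,\dots,c_d$ are algebraically independent, so $Q$ is
anisotropic over $\cl{k_0(c)}(x,y)$. Part (b) now follows from
Proposition~\ref{prop.family}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
Assume (i), and let $\mc X\to S$ be a family all of whose closed fibers are
birational to a $k$-variety $X_0$. By \cite[Theorem 1.1]{BBB}, the geometric
generic fiber is birational to the base change of $X_0$. This gives both (ii)
and (iii).

Now assume that (i) fails. Choose $d$ larger than the transcendence degree of
$k$, and consider the base change to $k$ of the family of
Theorem~\ref{thm.main}. All of its closed fibers are rational, and its
geometric generic fiber is not retract rational. Thus (iii) fails.

Suppose that the geometric generic fiber were birational to the base change of
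a $k$-variety $X_0$. Spreading out the birational map over a generically finite
cover of $S_k$, and restricting it to a general $k$-point, we would find that
$X_0$ is birational to a closed fiber. Then $X_0$ would be rational, and so
would the geometric generic fiber. This is a contradiction, so (ii) fails as
well.
\end{proof}

\begin{rmk}\label{rem.char0}
Proposition~\ref{prop.family} is valid for $k_0=\cl{\Q}$. To obtain a
counterexample to \eqref{e.BBB} over $\cl{\Q}$, it would therefore be enough to
find a system $Q$ which is isotropic over $\cl{\Q}(x,y)$ for every
$\gamma\in\cl{\Q}^d$, and anisotropic over $\cl{\Q(c)}(x,y)$. We do not know
whether such a system exists. Our proof of Proposition~\ref{prop.dependence}
depends on the Frobenius map and on the Artin--Schreier equation
\eqref{e.test}, and we have no replacement for them in characteristic zero.
\end{rmk}

\begin{thebibliography}{CTSS87}

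\bibitem[Amb23]{Am}
E.~Ambrosi, \emph{Specialization of N\'eron--Severi groups in positive
characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023),
665--711.

\bibitem[And96]{An}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 5--49.

\bibitem[BBB16]{BBB}
F.~Bogomolov, C.~B\"ohning and H.-C. Graf von Bothmer, \emph{Birationally
isotrivial fiber spaces}, Eur. J. Math. \textbf{2} (2016), 45--54. Numbering
as in arXiv:1405.1389.

\bibitem[CTP16]{CTP}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka, \emph{Hypersurfaces quartiques de
dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{49} (2016), 371--397.

\bibitem[CTSS87]{CTSS}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P.~Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces. I}, J. Reine
Angew. Math. \textbf{373} (1987), 37--107.

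\bibitem[ES17]{ES}
K.~Eisentr\"ager and A.~Shlapentokh, \emph{Hilbert's Tenth Problem over
function fields of positive characteristic not containing the algebraic closure
of a finite field}, J. Eur. Math. Soc. \textbf{19} (2017), 2103--2138.

\bibitem[GS17]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology},
second edition, Cambridge University Press, 2017.

\bibitem[HPT18]{HPT}
B.~Hassett, A.~Pirutka and Yu.~Tschinkel, \emph{Stable rationality of quadric
surface bundles over surfaces}, Acta Math. \textbf{220} (2018), 341--365.

\bibitem[Kol04]{Ko}
J.~Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci.
\textbf{40} (2004), 689--708.

\bibitem[KR14]{KR}
H.~Kraft and P.~Russell, \emph{Families of group actions, generic
isotriviality, and linearization}, Transform. Groups \textbf{19} (2014),
779--792. Numbering as in arXiv:1204.3196.

\bibitem[KT19]{KT}
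M.~Kontsevich and Yu.~Tschinkel, \emph{Specialization of birational types},
Invent. Math. \textbf{217} (2019), 415--432.

\bibitem[MP12]{MP}
D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization},
Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[NS19]{NS}
J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and degeneration of
stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem[Phe91]{Ph}
T.~Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over
finite fields}, Invent. Math. \textbf{103} (1991), 1--8.

\bibitem[RS25]{RS}
Z.~Reichstein and F.~Scavia, \emph{Specialization and rigidity}, arXiv
preprint, 2025.

\bibitem[Sal84]{Sa}
D.~J. Saltman, \emph{Retract rational fields and cyclic Galois extensions},
Israel J. Math. \textbf{47} (1984), 165--215.

\bibitem[Spr55]{Sp}
T.~A. Springer, \emph{Quadratic forms over fields with a discrete valuation.
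I}, Indag. Math. \textbf{17} (1955), 352--362.

\bibitem[Voi15]{Vo}
C.~Voisin, \emph{Unirational threefolds with no universal codimension $2$
cycle}, Invent. Math. \textbf{201} (2015), 207--237.

\end{thebibliography}

\end{document}
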